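# Totally nonnegative Springer fibres of arbitrary elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and He proved that a totally nonnegative unipotent element has contractible fixed set on the totally nonnegative full flag variety. We determine the fixed set of every totally nonnegative element on every totally nonnegative partial flag variety of a reductive group. It is a translate of an explicit subcomplex, which proves Lusztig's conjecture that its nonempty intersections with the cells are cells. One distinguished component is always contractible. The other components can have the homotopy type of any finite connected complex.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb C$ with a pinning $(T,B^\pm,x_i,y_i;\ i\in I)$, roots $\Phi$, root subgroups $U_\alpha$ and Weyl group $W$. For $J\subset I$, the symbols $\Phi_J^\pm, W_J, w_J, L_J, U_J^\pm, P_J^\pm$ have their usual meanings. Lusztig's monoid $G_{\ge0}$ is generated by $T_{>0}$ and the $x_i(a),y_i(a)$ with $a>0$ [L1].

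Fix $K\subset I$ and let $\pi:\mathcal B=G/B^+\to\mathcal P=G/P_K^+$ be the projection. The monoid acts on the totally nonnegative flag varieties
$$\mathcal B_{\ge0}=\bigsqcup_{v\le w}\sigma_{v,w},\qquad \mathcal P_{\ge0}=\pi(\mathcal B_{\ge0}).$$
Here $\sigma_{v,w}=R_{v,w}\cap\mathcal B_{\ge0}$ and $R_{v,w}=(B^-vB^+\cap B^+wB^+)/B^+$. We study the fixed set $\mathcal P^g_{\ge0}$ of $g\in G_{\ge0}$.

### Previous results

Lusztig showed that $\mathcal B^g_{\ge0}$ is nonempty, and is a point if $g$ is totally positive [L1, §8]. For unipotent $g$ he showed that $\mathcal B^g_{\ge0}$ and $\mathcal P^g_{\ge0}$ are unions of cells [L2, 1.16, 3.9]. Bao and He proved that $\mathcal B^g_{\ge0}$ is contractible for unipotent $g$ [BH1, Theorem 4.2].

To my knowledge these are the best previous results. They leave two problems for general $g$.

* Lusztig conjectured that the fixed set of $g$ in each $\sigma_{v,w}$ is empty or a cell [L2, 1.20].
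* Bao and He record, and attribute to Lusztig, the conjecture that $\mathcal B^g_{\ge0}$ is always contractible [BH1, Remark 4.3]. Read literally this fails, because a regular element of $T_{>0}$ has $|W|$ fixed points. The questions are when it holds and what happens on each component.

### New results

Write $g$ as a product of generators. Let $J_+$ (resp. $J_-$) be the set of $i$ for which $x_i$ (resp. $y_i$) occurs. These sets depend only on $g$ [L1, 2.11]. Put $J_0=J_+\cap J_-$.

Deleting the factors $x_i,y_i$ with $i\notin J_0$ gives an element $\bar g\in L_{J_0}$. By (F5) below, $\bar g$ is conjugate in $L_{J_0}$ to a unique $t\in T_{>0}$ with $\alpha_i(t)>1$ for all $i\in J_0$. Define
$$\Psi=\Phi^+_{J_+}\cup\Phi^-_{J_-},\qquad \Psi_\ge=\{\alpha\in\Psi:\alpha(t)\ge1\}.$$
Let $N$ be the group generated by the $U_\alpha$ with $\alpha\in\Psi_\ge$. Let $Y_K$ be the set of points of $\mathcal P_{\ge0}$ fixed by both $t$ and $N$. With $W_t$ the stabiliser of $t$ in $W$, put
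$$Z=\{(v,w):\ v\le w,\ \ [v,w]\subset W_tv,\ \ z^{-1}\Psi_\ge\subset\Phi^+\text{ for all }z\in[v,w]\}.$$

**Theorem 1 (structure).** Let $g\in G_{\ge0}$.

(a) There is $n\in G$, independent of $K$, such that $\mathcal P^g_{\ge0}=nY_K$.

(b) We have $Y_\emptyset=\bigsqcup_{(v,w)\in Z}\sigma_{v,w}$ and $Y_K=\pi(Y_\emptyset)$. In particular $Y_K$ is a subcomplex of $\mathcal P_{\ge0}$.

(c) The nonempty intersections of $\mathcal P^g_{\ge0}$ with cells of $\mathcal P_{\ge0}$ are exactly the translates by $n$ of the cells of $Y_K$. They therefore form a regular CW decomposition. For $(v,w)\in Z$, the set $n\sigma_{v,w}$ is the fixed set of $g$ in $\sigma_{v^\flat,w^\sharp}$, where $v^\flat=\min W_{J_+}v$ and $w^\sharp=\max W_{J_-}w$.

Part (c) proves the conjecture in [L2, 1.20].

Embed $\mathcal P$ in $\mathbb P(V_\omega)$, where $V_\omega$ is irreducible of highest weight $\omega$. All eigenvalues of $g$ on $V_\omega$ are positive (see Lemma 3.1). Call a point of $\mathcal P^g_{\ge0}$ *dominant* if it is an eigenline for the largest one.

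**Theorem 2 (contractibility).** Let $g\in G_{\ge0}$.

(a) The dominant points form a connected component of $\mathcal P^g_{\ge0}$, and this component is contractible. In particular, if $g$ is unipotent then $\mathcal P^g_{\ge0}$ is contractible for every $K$.

(b) The space $\mathcal B^g_{\ge0}$ is contractible if and only if every root $\alpha$ with $\alpha(t)>1$ lies in $\Psi$. Otherwise it is disconnected.

The theorem of Bao and He is the case of (a) where $g$ is unipotent and $K=\emptyset$. Our proof does not use it. The next result shows that no analogue of (a) holds for the other components.

**Theorem 3 (universality).** Every finite connected simplicial complex is homotopy equivalent to a connected component of $\mathcal B^t_{\ge0}$, for some general linear group and some positive diagonal matrix $t$.

In §5 we also confirm an expectation stated in [L2, 1.19], and give a counterexample to [HL, Conjecture 3.1].

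## 2. Preliminaries

We use the following known facts.

**(F1)** [R, GKL, MR] For $v\le w$, the variety $R_{v,w}$ is irreducible of dimension $\ell(w)-\ell(v)$, and $\sigma_{v,w}$ is Zariski dense in it. The closure $\overline R_{v,w}$ is the intersection of the two corresponding Schubert varieties. Its $T$-fixed points are the $zB^+$ with $z\in[v,w]$.

The space $\mathcal P_{\ge0}$ is a regular CW complex homeomorphic to a closed ball. Its cells are the sets $\pi(\sigma_{v,w})$, listed with repetitions. The closure order on the $\sigma_{v,w}$ is inclusion of intervals. If $d$ is minimal in $dW_J$, then $\sigma_{d,dw_J}=\dot d\,\sigma_{e,w_J}$ for a suitable representative $\dot d$.

The last statement, and the fact that *every* $\pi(\sigma_{v,w})$ is a cell, follow from the Marsh–Rietsch parametrisation. One uses a reduced word that begins with a word for the minimal coset representative.

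**(F2)** [BH2, Theorem A(1)] If $z\in[v,w]$, then $\sigma_{v,w}\subset\dot zU^-B^+/B^+$. A one-parameter subgroup of $T$ contracts this open set to $zB^+$. So for $p\in\sigma_{v,w}$, the $T$-fixed points of $\overline{Tp}$ are exactly the $zB^+$ with $z\in[v,w]$.

**(F3)** [L2, 1.11(b)] If $v\le w$ and $v<s_iv\not\le w$, then $x_i(a)$ fixes $\sigma_{v,w}$ pointwise for $a>0$. By density, $U_{\alpha_i}$ fixes $R_{v,w}$ pointwise.

**(F4)** [L1, §§1, 3] There is a finite-dimensional $G$-module $V$ with a weight basis $\mathbf B$ in which the Chevalley generators $e_i,f_i$ have nonnegative matrices. It can be chosen so that some $\eta\in\mathbf B$ spans a line with stabiliser $P_K^+$.

In simply laced type one takes a canonical basis. In general one restricts such a module, with highest weight in the root lattice, along a folding. We write $\omega$ for the weight of $\eta$ and identify $\mathcal P$ with $G[\eta]\subset\mathbb P(V)$. Each point of $\mathcal P_{\ge0}$ is then spanned by a nonnegative vector.

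**(F5)** [HL, Lemma 2.2 and its proof] If $J_+=J_-=I$, there is $u\in U^-_{>0}$ with $u^{-1}gu\in tU^+$, where $t\in T_{>0}$ and $\alpha_i(t)>1$ for all $i$.

For the rest of this section, $t$ is any element of $T_{>0}$. For $p=[\xi]\in\mathcal P$ put
$$\lambda(p)=\lim_{k\to\infty}t^kp.$$
This line is spanned by the component of $\xi$ with the largest $t$-eigenvalue. The map $\lambda$ preserves $\mathcal P_{\ge0}$ and commutes with $\pi$.

**Lemma 2.1.** The map $\lambda$ sends each cell of $\mathcal P_{\ge0}$ into a single cell. For $K=\emptyset$, it sends $\sigma_{a,b}$ into the cell whose interval is the set of $z\in[a,b]$ maximising $(z\omega)(t)$.

*Proof.* By (F1) it suffices to treat $K=\emptyset$. For $[\xi]\in\mathcal B$, the component of $\xi$ of weight $z\omega$ is nonzero exactly when $[\xi]\in\dot zU^-B^+/B^+$. For $[\xi]\in\sigma_{a,b}$ this means $z\in[a,b]$, by (F2). Apply this to both $p$ and $\lambda(p)$. ∎

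The centraliser $H=Z_G(t)$ is a Levi subgroup with Weyl group $W_t$. We give it the Borel subgroups $B_H^\pm=B^\pm\cap H$. Each coset in $W_t\backslash W$ contains a unique $d$ with $dB^+d^{-1}\cap H=B^+_H$. The connected components of $\mathcal B^t$ are the orbits $\mathcal F=HdB^+/B^+\cong H/B_H^+$. Since $B_H^\pm$-orbits lie in $B^\pm$-orbits, the Richardson varieties of $H$ satisfy
$$R^H_{v',w'}=R_{v'd,w'd}\cap\mathcal F\qquad(v',w'\in W_t).\tag{1}$$

**Lemma 2.2.** For $v\le w$, the following are equivalent: (i) $t$ fixes a point of $\sigma_{v,w}$; (ii) $[v,w]\subset W_tv$; (iii) $t$ fixes $R_{v,w}$ pointwise.

*Proof.* If $p\in\sigma_{v,w}$ is fixed, then $\overline{Tp}$ lies in one component of $\mathcal B^t$. So (F2) gives (ii).

Suppose $p\in R_{v,w}$ is not fixed. The two limits $\lim_{k\to\pm\infty}t^kp$ have different $t$-eigenvalues, so $\overline R_{v,w}$ meets two components of $\mathcal B^t$. Each intersection contains a $T$-fixed point, so (ii) fails. Finally, (iii) trivially implies (i). ∎

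## 3. The fixed set

Return to the notation of §1. The group $Q=P^-_{J_+}\cap P^+_{J_-}$ is connected, contains $g$, and has root set $\Psi$. Its Lie algebra is generated by $\operatorname{Lie}T$, the $e_i$ with $i\in J_+$, and the $f_j$ with $j\in J_-$. We have $Q=L_{J_0}\ltimes U_Q$ with $U_Q$ unipotent, and $g$ projects to $\bar g$.

Looking at coefficients of simple roots shows that
$$\text{every root in the cone }\mathbb R_{\ge0}\Psi\text{ lies in }\Psi.\tag{2}$$
Also $\Psi\cap-\Psi=\Phi_{J_0}$, and no root in $\Phi_{J_0}$ has $\alpha(t)=1$. Hence $\Psi_\ge$ and $\Psi\setminus\Psi_\ge$ are closed sets of roots without opposite pairs. They are the root sets of unipotent groups $N$ and $N'$.

By (F5) for $L_{J_0}$, choose $u\in U^-_{J_0}\cap G_{\ge0}$ with $u^{-1}\bar gu\in tU^+_{J_0}$.

**Lemma 3.1.** The element $g$ is $Q$-conjugate to $tm$ for some $m\in N$ commuting with $t$. Moreover, there is $n\in N'$ such that $n^{-1}gn\in tN$ and, for every $q\in\mathcal P$ fixed by $t$ and $N$,
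$$\lim_{k\to\infty}g^kuq=nq,\qquad \lambda(nq)=q.$$

*Proof.* Put $U_1=U^+_{J_0}U_Q$ and $U_2=U_Q\cap N'$. Comparing root sets gives $U_1=U_2N$. We have $u^{-1}gu\in tU_1$. Jordan decomposition in the connected solvable group $TU_1$ gives
$$u^{-1}gu=a\,tm\,a^{-1},\qquad a\in U_1,\quad m\in Z_{U_1}(t)\subset N.$$
Write $a=rb$ and $a^{-1}=r'b'$ with $r,r'\in U_2$ and $b,b'\in N$. Set $n=ur\in N'$. Then $n^{-1}gn=b\,tm\,b^{-1}\in tN$.

The element $tm$ normalises $U_2$, and its eigenvalues on $\operatorname{Lie}U_2$ lie in $(0,1)$. Therefore
$$g^kuq=ua\,(tm)^kr'(tm)^{-k}q\longrightarrow uaq=nq.$$
Finally $t^knt^{-k}\to1$, so $\lambda(nq)=q$. ∎

The next lemma is the key step. Its first half adapts the classical analysis of nonnegative eigenvectors of reducible nonnegative matrices, surveyed in [S].

**Lemma 3.2.** Let $\xi\in V$ be nonzero and nonnegative, with $g\xi=c\xi$. Let $S\subset\mathbf B$ be its support, $V_S$ the span of $S$, and $E$ the $c$-eigenspace of $t$ on $V_S$. Then $V_S$ is $Q$-stable, $N$ acts trivially on $E$, and $\xi\in nE$.

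*Proof.* For $b,b'\in\mathbf B$, draw an arrow $b\to b'$ if $b'$ occurs in some $e_ib$ with $i\in J_+$ or some $f_jb$ with $j\in J_-$. Write $b\rightsquigarrow b'$ if there is a directed path, possibly empty. Each factor of $g$ is a nonnegative matrix with positive diagonal. So
$$b\to b'\ \Longrightarrow\ g_{b'b}>0\ \Longrightarrow\ b\rightsquigarrow b'.$$
Since $g\xi=c\xi$, no arrow leaves $S$. Hence $V_S$ is $Q$-stable.

Let $C\subset S$ be a strongly connected component. The diagonal block $g_C$ is the matrix of $g$ on a subquotient $Q$-module: the span of the vertices reachable from $C$, modulo the span of those outside $C$. By Lemma 3.1, its eigenvalues are the numbers $\operatorname{wt}(b)(t)$ with $b\in C$. Let $\rho$ be the largest.

The matrix $g_C$ is irreducible, so by Perron–Frobenius it has a strictly positive left eigenvector $\phi$ with eigenvalue $\rho$. Applying $\phi$ to the $C$-coordinates of $g\xi=c\xi$ gives
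$$(c-\rho)\sum_{b\in C}\phi_b\xi_b=\sum_{b'\in C,\ b\in S\setminus C}\phi_{b'}g_{b'b}\xi_b\ \ge 0.$$
Thus $t$ has no eigenvalue greater than $c$ on $V_S$. Also, if $C$ meets $E$, then $\rho=c$ and no arrow enters $C$ from $S\setminus C$.

Now take $b\in S\cap E$ and $\alpha\in\Psi_\ge$, with root vector $e_\alpha$. If $\alpha(t)>1$, then $e_\alpha b=0$ by the eigenvalue bound.

Suppose $\alpha(t)=1$ and $b'$ occurs in $e_\alpha b$. Then $b'\in E$ and $b\rightsquigarrow b'$. No arrow enters the component of $b'$ from the rest of $S$, so $b$ lies in that component and $b'\rightsquigarrow b$. Comparing weights gives $-\alpha\in\mathbb R_{\ge0}\Psi$. By (2), $\alpha\in\Psi\cap-\Psi=\Phi_{J_0}$, which contradicts $\alpha(t)=1$. So $N$ acts trivially on $E$.

It follows that $g$ acts on $nE\subset V_S$ by the scalar $c$. By Lemma 3.1, $\dim E$ is the algebraic multiplicity of $c$ for $g$ on $V_S$. Hence $nE$ is the whole eigenspace, and it contains $\xi$. ∎

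**Proof of Theorem 1(a).** If $q\in Y_K$, then $g$ fixes $nq$, and $nq=\lim g^kuq$ lies in $\mathcal P_{\ge0}$. Conversely, let $p\in\mathcal P^g_{\ge0}$. By Lemma 3.2, $q=n^{-1}p$ is fixed by $t$ and $N$. By Lemma 3.1, $q=\lambda(p)\in\mathcal P_{\ge0}$. ∎

## 4. The cells

**Lemma 4.1.** Let $t\in T_{>0}$, $J\subset I$ and $A=\{\alpha\in\Phi_J^+:\alpha(t)\ge1\}$. Suppose that $v\le w$, that $[v,w]\subset W_tv$, and that $z^{-1}A\subset\Phi^+$ for all $z\in[v,w]$. Then $U_\alpha$ fixes $R_{v,w}$ pointwise for each $\alpha\in A$. The same holds with $\Phi_J^-$ in place of $\Phi_J^+$.

*Proof.* The last assertion follows from the first by translating by $\dot w_0$, where $w_0=w_I$. By Lemma 2.2, $R_{v,w}$ lies in one component of $\mathcal B^t$. Its points are therefore $t$-eigenlines with a common eigenvalue $c$.

*Case $\alpha(t)>1$.* Let $v_0=\min W_Jv$. Both Schubert varieties defining $\overline R_{v_0,w}$ are $U_J^+$-stable, so $\overline R_{v_0,w}$ is too. The group $U'=U_J^+\cap vU^-v^{-1}$ has dimension $\ell(v)-\ell(v_0)$. By the hypothesis for $z=v$, all its roots $\beta$ satisfy $\beta(t)<1$. Consider
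$$U'\times R_{v,w}\to\overline R_{v_0,w},\qquad(h,q)\mapsto hq.$$
This map is injective, because $\lambda(hq)=q$ and $U'$ acts freely on $\dot vU^-B^+/B^+\supset R_{v,w}$. By dimension, its image is dense.

Hence $\overline R_{v_0,w}\subset\mathbb P(V_{\le c})$, where $V_{\le c}$ is the sum of the $t$-eigenspaces with eigenvalue at most $c$. For $[\xi]\in R_{v,w}$ we get $U_\alpha\xi\subset V_{\le c}$, so $e_\alpha\xi\in V_{\le c}$. But $t$ acts on $e_\alpha\xi$ by $\alpha(t)c>c$. Thus $e_\alpha\xi=0$.

*Case $\alpha(t)=1$.* These roots of $A$ are the positive roots of a standard Levi subgroup of $H=Z_G(t)$. So we may assume $\alpha$ is simple for $H$. By (1), $R_{v,w}=R^H_{v',w'}$ for some $v',w'\in W_t$. By hypothesis, $U_\alpha$ fixes all $T$-fixed points of its closure. So $s_\alpha z'>z'$ for every $z'\in[v',w']$, in the Bruhat order of $W_t$. Hence $v'<s_\alpha v'\not\le w'$, and (F3) for $H$ applies. ∎

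**Proof of Theorem 1(b).** If $(v,w)\in Z$, then $\sigma_{v,w}\subset Y_\emptyset$ by Lemmas 2.2 and 4.1.

Conversely, suppose $\sigma_{v,w}$ meets $Y_\emptyset$. Lemma 2.2 gives $[v,w]\subset W_tv$. The fixed set of $N$ is closed and $T$-stable, so by (F2) it contains $zB^+$ for all $z\in[v,w]$. This says $z^{-1}\Psi_\ge\subset\Phi^+$, so $(v,w)\in Z$.

Next, lift $p\in\mathcal P^g_{\ge0}$ to $\tilde p\in\mathcal B_{\ge0}$. All eigenvalues of $g$ are positive, so the Jordan form shows that $g^k\tilde p$ converges in projective space. The limit lies in $\mathcal B^g_{\ge0}$ and maps to $p$. Thus $\pi(\mathcal B^g_{\ge0})=\mathcal P^g_{\ge0}$, and (a) gives $\pi(Y_\emptyset)=Y_K$. This closed set is a union of cells by (F1). ∎

**Proof of Theorem 1(c).** Let $(v,w)\in Z$ and $q\in\sigma_{v,w}$. Write $nq=[\xi]\in\sigma_{v_1,w_1}$ with $\xi\ge0$. Since $n\in P^-_{J_+}\cap P^+_{J_-}$, we have $v_1\in W_{J_+}v$ and $w_1\in W_{J_-}w$.

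Let $V_S$ be as in Lemma 3.2. Since $\xi\in\mathbb C^*U^+\dot w_1\eta$, the space $V_S$ contains $\dot w_1\eta$ and has lowest weight $w_1\omega$. For $j\in J_-$, the operator $f_j$ preserves $V_S$, so it kills $\dot w_1\eta$. Thus $s_jw_1<w_1$ for all $j\in J_-$, and $w_1=w^\sharp$. The same argument with the highest weight gives $v_1=v^\flat$.

So $n\sigma_{v,w}\subset\sigma_{v^\flat,w^\sharp}$. Applying $\pi$ shows that $n$ maps each cell of $Y_K$ into a single cell of $\mathcal P_{\ge0}$. On the other hand, $n^{-1}=\lambda$ on $\mathcal P^g_{\ge0}$. By Lemma 2.1, fixed points lying in one cell of $\mathcal P_{\ge0}$ therefore come from one cell of $Y_K$. ∎

## 5. Contractibility

**Lemma 5.1.** Let $A_+,A_-\subset I$ be disjoint, and let $h=\prod_{i\in A_+}x_i(1)\prod_{j\in A_-}y_j(1)$, with each product in any order. Then $\mathcal P^h_{\ge0}$ is the fixed set of $U^+_{A_+}U^-_{A_-}$ on $\mathcal P_{\ge0}$, and it is contractible.

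*Proof.* Put $X=\mathcal P_{\ge0}$. For $h$ we have $t=n=1$. So Theorem 1 gives the first claim and shows that $X^h$ is a subcomplex of $X$. We claim that
$$X^h=\bigcap_{k\ge0}h^kX.$$
One inclusion is clear. For the other, write $h=1+\nu$ on $V$, with $\nu$ nonnegative and nilpotent. If $[\xi]$ lies in the intersection and $\xi\ge0$, then $h^{-k}\xi\ge0$ for all $k$. Suppose $\nu\xi\ne0$, and let $r\ge1$ be maximal with $\nu^r\xi\neq0$. Then
$$0\le\nu^{r-1}h^{-k}\xi=\nu^{r-1}\xi-k\,\nu^r\xi.$$
This is impossible for large $k$, which proves the claim.

The sets $h^kX$ are nested compact balls, so $X^h$ is nonempty. As a subcomplex, $X^h$ is a retract of an open neighbourhood in $X$. By compactness, this neighbourhood contains some $h^kX$. Hence $X^h$ is a retract of a ball and is contractible. ∎

**Proof of Theorem 2(a).** The eigenvalue of a fixed line is locally constant. So the set $D$ of dominant points is open and closed in $\mathcal P^g_{\ge0}$. It suffices to show that $D$ is contractible.

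Choose $d\in W$ such that $t_0=d^{-1}td$ has $\alpha_i(t_0)\ge1$ for all $i$. Put $J=\{i:\alpha_i(t_0)=1\}$, and take $d$ minimal in $dW_J$. The elements of $W\omega$ that are largest on $t$ form the set $dW_J\omega$. So the points of $\mathcal P$ in the top $t$-eigenspace of $V_\omega$ form
$$\mathcal F=\dot dL_JP_K^+/P_K^+,$$
whatever the choice of $\omega$. By Theorem 1(a) and $n^{-1}gn\in tN$, we have $D=n(Y_K\cap\mathcal F)$.

Let $X$ be the totally nonnegative part of $L_J/(L_J\cap P_K^+)$. We claim that
$$\mathcal P_{\ge0}\cap\mathcal F=\dot dX.\tag{3}$$
By (F1), $\dot dX=\pi(\overline{\sigma}_{d,dw_J})$, where the bar denotes Hausdorff closure. This gives one inclusion.

For the other, write $q\in\mathcal P_{\ge0}\cap\mathcal F$ as $\lim\pi(p_k)$ with $p_k\in\sigma_{e,w_0}$. By Lemma 2.1, $\lambda(p_k)\in\sigma_{d,dw_J}$. Near $q$, the map $\lambda$ is the linear projection to the top eigenspace of $V_\omega$, so it is continuous there. Hence $q=\lambda(q)=\lim\pi(\lambda(p_k))\in\dot dX$, proving (3).

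Root subgroups with $\alpha(t)>1$ fix $\mathcal F$ pointwise. Since $d\Phi_J^+\subset\Phi^+$, the other roots of $N$ form the set
$$\Psi\cap d\Phi_J=d(\Phi^+_{A_+}\cup\Phi^-_{A_-}),\qquad A_\pm=\{j\in J:d\alpha_j\in\Phi_{J_\pm}\}.$$
The sets $A_\pm$ are disjoint, because no root of $\Phi_{J_0}$ is trivial on $t$. Define $h\in L_J$ from them as in Lemma 5.1. Then $D=n\dot dX^h$, which is contractible by that lemma applied to $L_J$. ∎

**Proof of Theorem 2(b).** Put $\Phi_>=\{\alpha\in\Phi:\alpha(t)>1\}$. The vertices of $Y_\emptyset$ are the $z$ with $\Psi_\ge\subset z\Phi^+$. Such a vertex gives a dominant point exactly when $\Phi_>\subset z\Phi^+$. If $\Phi_>\subset\Psi$, every vertex does, so $\mathcal B^g_{\ge0}=D$ is contractible.

Suppose instead that $\beta\in\Phi_>\setminus\Psi$. By (2), $\beta\notin\mathbb R_{\ge0}\Psi_\ge$. The dual cone of $\Psi_\ge$ has nonempty interior, since $Y_\emptyset$ has a vertex. By separation, this interior contains a regular point on which $\beta$ is negative. The corresponding positive system $z\Phi^+$ contains $\Psi_\ge$ but not $\beta$. It gives a fixed point outside $D$. ∎

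The following statement was suggested in [L2, 1.19].

**Corollary 5.2.** If $g\in G_{\ge0}$ fixes a point of $\mathcal B_{>0}=\sigma_{e,w_0}$, then $g$ is semisimple.

*Proof.* Applying $\lambda$ to that point shows that $(d,dw_J)\in Z$. The interval $[d,dw_J]=W_td$ is stable under $s_\alpha$ whenever $\alpha(t)=1$. So no such $\alpha$ lies in $\Psi_\ge$, and $m=1$ in Lemma 3.1. ∎

**Remark 5.3.** Bao and He proposed treating general $g$ through the Jordan decomposition conjecture [HL, Conjecture 3.1]. Part (2) of that conjecture, as stated in the arXiv version, implies that the nonnegative vectors in the top generalised eigenspace of $g$ on an irreducible module form a simplicial cone. This fails on $\mathbb C^4$ for
$$g=\begin{pmatrix}2&0&0&0\\1&2&0&0\\0&1&2&0\\0&0&1&1\end{pmatrix}\in (GL_4)_{\ge0}.$$
The row vector $(-1,1,-1,1)$ is fixed by $g$. So the generalised $2$-eigenspace is the three-dimensional space $\xi_1+\xi_3=\xi_2+\xi_4$. Its nonnegative cone has four extreme rays.

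## 6. Proof of Theorem 3

### Coloured permutations

Take finitely many *colours*. Give each a finite set of real *rows* and an equally large set of real *columns*, with no row or column shared between colours. A *configuration* is a bijection from rows to columns for each colour. We draw it as a set of dots (row, column), with rows increasing southwards and columns eastwards.

Ordering all rows and all columns turns a configuration into a permutation. Choose a positive diagonal matrix $t$ whose entries agree exactly on columns of the same colour. The configurations then form one coset of $W_t$. Let $\preceq$ be the product of the Bruhat orders of the separate colours. This is the Bruhat order for $H$ in (1).

A *move* exchanges the columns of two dots of the same colour, provided the open rectangle they span contains no dot of any colour. By [BB, Lemma 2.1.4], moves are exactly the covering relations of $W$ that lie within the coset. They are also covering relations for $\preceq$.

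**Lemma 6.1.** Let $\Lambda$ be a set of configurations closed under moves. Suppose that any $v\preceq w$ in $\Lambda$ are joined by an increasing sequence of moves. Then the order complex of $(\Lambda,\preceq)$ is homeomorphic to an open and closed subset of $\mathcal B^t_{\ge0}$.

*Proof.* By Lemma 2.2, $\mathcal B^t_{\ge0}$ is the union of the $\sigma_{v,w}$ with $[v,w]\subset W_tv$. If such an interval meets $\Lambda$, all its covering relations are moves. So it lies in $\Lambda$, and $\le$ agrees with $\preceq$ on it.

Conversely, let $v\preceq w$ in $\Lambda$. By hypothesis, their length differences for $\le$ and $\preceq$ agree. By (1), the $t$-fixed locus of the irreducible variety $R_{v,w}$ has full dimension. So $t$ fixes $\sigma_{v,w}$ pointwise.

The fixed cells with a vertex in $\Lambda$ therefore form an open and closed subcomplex, whose face poset is the poset of intervals of $\Lambda$. The order complexes of a poset and of its poset of intervals are homeomorphic [W]. ∎

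Let $\Delta$ be the given complex. After barycentric subdivision, we may assume that its faces are the independent sets of a graph $\Gamma$ on $\{1,\dots,M\}$.

### The main colour

The main colour has rows and columns $0,1,\dots,2M$. For a permutation $z$ of this set and $0\le i,j<2M$, put
$$r_{ij}=\#\{s\le i:z(s)>j\}.$$
Bruhat order is entrywise comparison of these numbers [BB, Theorem 2.1.5].

Suppose $r_{ii}=1$ for all $i$. Then exactly one ascending arrow and one descending arrow $s\mapsto z(s)$ cross each gap between consecutive integers. Such permutations correspond to markings of $1,\dots,2M-1$ by $\uparrow,\downarrow,*$. The numbers marked $*$ are fixed. The others lie on one cycle, which ascends from $0$ through those marked $\uparrow$ to $2M$ and descends through those marked $\downarrow$. With $[\cdot]$ denoting the indicator,
$$r_{ij}=\begin{cases}[\text{no}\uparrow\text{in }(i,j]]&\text{if }i\le j,\\ i-j+[\text{no}\downarrow\text{in }(j,i]]&\text{if }i\ge j.\end{cases}\tag{4}$$

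An *obstacle at $(i,j)$* is a colour with a single dot, placed very near $(i+\frac12,j+\frac12)$. It blocks precisely the exchanges of the main colour that change $r_{ij}$. Place obstacles, with distinct rows and columns, at
$$(i,i)\ \ (0\le i<2M),\qquad(2k,2k-1)\ \ (1\le k<M),\qquad(0,2M-1).$$
Prescribe the values $1$, $1$ and $0$, respectively, for $r_{ij}$ at these positions. By (4), this says that all even numbers are marked $\downarrow$ and some number is marked $\uparrow$.

Record such a permutation by the word $a\in\{\downarrow,*,\uparrow\}^M$, where $a_k$ is the mark of $2k-1$. By (4), Bruhat order on these words is the product of the orders $\downarrow\,<\,*\,>\,\uparrow$. The description by cycles gives three further facts.

* Every main dot has row minus column at most $2$. Equality occurs only for the dots $\delta_k=(2k,2k-2)$, and $\delta_k$ is present exactly when $a_k\ne\,\downarrow$.
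* Changing $a_k$ between $\downarrow$ and $*$ is an exchange with rectangle $\square_k=(2k-1,2k)\times(2k-2,2k-1)$.
* Changing $a_k$ between $\uparrow$ and $*$ is an exchange whose rectangle lies in the region row $<$ column and contains no main dot.

### The edge colours

For each edge $e=\{k<l\}$ of $\Gamma$, call $l-k$ its length. Choose pairwise disjoint intervals $[\beta_e,\gamma_e]\subset(0,\frac14)$ with $\beta_e<\gamma_e$, so that longer edges have smaller $\gamma_e$. Introduce two colours with two dots each, whose rows and columns are the sides of the open rectangles
$$\Theta_{e,k}=(2k-1+\gamma_e,\ 2l-\beta_e)\times(2k-2-\gamma_e,\ 2k-2+\gamma_e),$$
$$\Theta_{e,l}=(2l-\gamma_e,\ 2l+\gamma_e)\times(2k-2+\beta_e,\ 2l-1-\gamma_e).$$
We call these *vertical* and *horizontal*, respectively. All rows, and all columns, are distinct.

For $j\in e$, put $\varepsilon_{e,j}=0$ if the two dots are the NW and SE corners of $\Theta_{e,j}$. Put $\varepsilon_{e,j}=1$ if they are the NE and SW corners. Bruhat order is $0<1$. The rectangles have the following incidences.

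1. The rectangle $\Theta_{e,j}$ contains no obstacle, and the only possible main dot in it is $\delta_j$.
2. All corners lie in the region row $>$ column. The corners in $\square_j$ are exactly the NE corners of the $\Theta_{e,j}$ with $e\ni j$.
3. For $e=\{k<l\}$, the SE corner of $\Theta_{e,k}$ lies in $\Theta_{e,l}$, and the NW corner of $\Theta_{e,l}$ lies in $\Theta_{e,k}$. There are no other incidences between corners and these rectangles.

Statements 1 and 2, and statement 3 for a single edge, can be read off the coordinates. For the rest of 3, let $f=\{k'<l'\}\ne e$ and consider a corner of $\Theta_{e,k}$.

To lie in $\Theta_{f,k'}$, it needs $k'=k$ and $\gamma_e<\gamma_f$. Then $l'<l$, so the north corners are too far north and the south corners too far south.

To lie in $\Theta_{f,l'}$, it must be a south corner, with $l'=l$ and $\beta_e<\gamma_f$. Then $\gamma_e<\gamma_f$, so $k'>k$ and the corner is too far west.

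The reflection $(i,j)\mapsto(2M-j,2M-i)$, with the relabelling $k\mapsto M+1-k$, exchanges vertical and horizontal rectangles. This handles the corners of $\Theta_{e,l}$.

### The component

Let $\Lambda$ consist of the configurations $(a,\varepsilon)$ such that:

(i) some $a_k$ equals $\uparrow$;

(ii) $\varepsilon_{e,j}=1$ implies $a_j=\,\downarrow$;

(iii) for each edge $e=\{k,l\}$, at least one of $\varepsilon_{e,k},\varepsilon_{e,l}$ equals $1$.

We list the moves at a point of $\Lambda$. By statements 1 and 3, $\varepsilon_{e,j}$ can be switched exactly when $a_j=\,\downarrow$ and the other coordinate of $e$ equals $1$.

A move of the main colour preserves the prescribed ranks and is a Bruhat cover. So it changes one $a_j$ to or from $*$ and preserves (i). By statement 2, the change $\uparrow\,\leftrightarrow *$ has no further restriction, while $\downarrow\,\leftrightarrow *$ is possible exactly when $\varepsilon_{e,j}=0$ for all $e\ni j$.

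Thus the moves are exactly the single-coordinate changes $0\leftrightarrow1$, $\uparrow\,\leftrightarrow *$ and $\downarrow\,\leftrightarrow *$ that stay in $\Lambda$. Conditions (i) and (ii) define a lower set in the product order, and (iii) defines an upper set. So $\Lambda$ is order-convex in this product, and both hypotheses of Lemma 6.1 hold.

It remains to show that $\Lambda\simeq\Delta$. Let $\Sigma$ be the poset of words $a$ satisfying (i) for which $\{k:a_k\ne\,\downarrow\}$ is independent in $\Gamma$. Reading $\downarrow,*,\uparrow$ as $\{0\},(0,1),\{1\}$ identifies $\Sigma$ with the face poset of the cubical complex
$$\{s\in[0,1]^M:\ \max_k s_k=1,\ \operatorname{supp}s\in\Delta\}.$$
Radial projection is a homeomorphism from this complex to $\Delta$.

Forgetting $\varepsilon$ gives an order-preserving map $f:\Lambda\to\Sigma$. For $a\in\Sigma$, define $\varepsilon^a$ by setting $\varepsilon^a_{e,j}=1$ exactly when $a_j=\,\downarrow$. On $f^{-1}(\Sigma_{\le a})$ we have
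$$(a',\varepsilon)\ \preceq\ (a',\max(\varepsilon,\varepsilon^a))\ \succeq\ (a',\varepsilon^a)\ \preceq\ (a,\varepsilon^a).$$
Each term lies in $f^{-1}(\Sigma_{\le a})$, because $a'\le a$ and $a_j=\,\downarrow$ imply $a'_j=\,\downarrow$. Each term is also an order-preserving function of $(a',\varepsilon)$. Comparable order-preserving maps are homotopic, so $f^{-1}(\Sigma_{\le a})$ is contractible.

Quillen's fibre lemma [Q, Proposition 1.6] says that an order-preserving map with all these preimages contractible is a homotopy equivalence. Hence $\Lambda\simeq\Sigma\simeq\Delta$. Since $\Delta$ is connected, the open and closed subset given by Lemma 6.1 is a connected component of $\mathcal B^t_{\ge0}$. ∎
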